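\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\old}{\overline{\mathbb{D}}}
\numberwithin{equation}{section}

\title[Classification of 2D Ancient Ricci Flows with Boundary]{Classification of Ancient Ricci Flows on Surfaces with Boundary of Constant Positive Geodesic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the ancient Ricci flows on compact surfaces whose boundary has constant geodesic curvature $k>0$, with no assumption on curvature, diameter or topology. Up to time translations and time-independent diffeomorphisms there are exactly three: the flat disk of radius $1/k$, the positively curved solution of Bang, Chen and Du, and a negatively curved solution which exists for all time and expands without bound.
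\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ancient Ricci flows on closed surfaces are completely known. The maximum principle forces their curvature to be nonnegative, and Daskalopoulos, Hamilton and \v{S}e\v{s}um \cite{DHS12} proved that the only ones on the sphere are the round and King--Rosenau solutions.

On surfaces with boundary one prescribes the geodesic curvature. The forward behavior of this problem was studied by Brendle \cite{Bre02} and by Cortissoz and Murcia \cite{CM19}. Its ancient solutions were first considered by Bang, Chen and Du \cite{BCD26}, following work on free boundary mean curvature flow by Bourni and Langford \cite{BL23,BL25} (see also \cite{BF26}). They showed that, for constant boundary curvature $k>0$, there is a unique ancient solution with \emph{positive curvature and uniformly bounded diameter}.

In this paper we remove both hypotheses. Let $M$ be a compact connected surface with nonempty boundary. We consider all smooth solutions of
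\begin{equation}\label{RF}
\begin{cases}
\partial_tg=-2Kg&\text{in }M\times(-\infty,T),\\
k_{g(t)}\equiv k>0&\text{on }\partial M\times(-\infty,T),
\end{cases}
\end{equation}
where $K$ is the Gaussian curvature and $k_{g(t)}$ is the geodesic curvature of $\partial M$. Unlike in the closed case, the sign of $K$ is not automatic. The curvature satisfies $\partial_\nu K=kK$ along the boundary, which is the unfavorable sign for the maximum principle.

\subsection{Main results}
Let $I_0,I_1$ be the modified Bessel functions, let $\mu_0\approx2.59$ be the positive root of $\sqrt\mu\,I_1(\sqrt\mu)=I_0(\sqrt\mu)$, and put $f_0(z)=I_0(\sqrt{\mu_0}\,|z|)$ on the closed unit disk $\old$.

\begin{theorem}\label{main}
If $(M,g(t))$ solves \eqref{RF}, then $M$ is a disk. Modulo a time translation and a time-independent diffeomorphism, $g(t)$ is a restriction of exactly one of the following three solutions, each of which exists:
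\begin{enumerate}
\item the static flat disk of radius $1/k$;
\item a solution $g_+(t)$ with $K>0$, which forms a half-spherical singularity in finite time;
\item a solution $g_-(t)$ with $K<0$, which is defined for all $t\in\bR$, and whose area and boundary length tend to infinity as $t\to+\infty$.
\end{enumerate}
The solutions $g_\pm$ are rotationally symmetric, and as $t\to-\infty$,
\[
g_\pm(t)=k^{-2}\Big(1\pm e^{k^2\mu_0t}f_0+O(e^{2k^2\mu_0t})\Big)^{-2}|dz|^2 .
\]
\end{theorem}

The solution $g_+$ is the one found in \cite{BCD26}. We obtain the following stronger form of its uniqueness.

\begin{corollary}
Up to the same equivalences, $g_+$ is the only solution of \eqref{RF} which has positive curvature at some point of space-time. It is also the only one which becomes singular in finite time.
\end{corollary}

\begin{remark}\upshape
If $K\ge0$, every point lies within $1/k$ of the boundary, and the boundary has length at most $2\pi/k$. So the diameter hypothesis of \cite{BCD26} follows from the curvature hypothesis, and the real issue is to remove the latter. The condition $k>0$ cannot be relaxed. For $k=0$ there are flat annuli and halves of the King--Rosenau solution. For $k<0$ every conformal class on a surface of negative Euler characteristic contains a static solution \cite{OPS88}. We do not attempt a classification for $k<0$.
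\end{remark}

Theorem \ref{main} follows from Proposition \ref{backward} (backward limit) and Propositions \ref{unstable} and \ref{forward} (solutions emanating from the flat disk). Without a sign on $K$, the conformal factor is not monotone in time and no geometric quantity is bounded a priori. There are three difficulties.

First, the area might be unbounded as $t\to-\infty$, as for a large sphere joined to the boundary by a thin neck. We exclude this by a comparison with flows on the closed sphere and a linear isoperimetric inequality. Through the Gauss--Bonnet theorem, the latter becomes a delay differential inequality for the area.

Second, the surface might develop thin fingers, either in the interior or along the boundary. A thin interior finger gains area backward in time until it violates the linear isoperimetric inequality. A thin strip bounded by $\partial M$ narrows backward in time at a definite rate, because $k>0$, and so it cannot be ancient. We make both statements precise by isoperimetric comparison with the profile of the cigar. The underlying variational method is due to Hamilton \cite{Ham95} and Andrews--Bryan \cite{AB10} for closed surfaces (see also \cite{Bry14}).

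Third, one has to identify the backward limit in a fixed conformal gauge. Here we use the Liouville energy \cite{OPS88} and a \L ojasiewicz inequality. A \L ojasiewicz inequality is also used in \cite{BCD26}, from which we take the linearization at the flat disk and the choice of approximating initial data. Our last step is an unstable manifold argument of a standard kind (compare \cite{ChM22}).

\subsection{Outline of the paper}
Section \ref{prelim} contains the evolution equations and the reduction to the disk. In Section \ref{areasec} we bound the area, and in Section \ref{curvsec} we bound the curvature. In Section \ref{limitsec} we prove exponential backward convergence to the flat disk. In Section \ref{uniqsec} we construct and classify the solutions with this behavior.

\section{Preliminaries}\label{prelim}
In this section we fix notation and collect the tools used later. After a parabolic rescaling and a time shift, we assume that $k=1$ and $T>0$. We write $\nu$ for the outward unit normal, $d$ for the distance to $\partial M$, $A(t)$ for the area of $M$, and $L(t)$ for the length of $\partial M$.

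\subsection{Topology and evolution equations}
\begin{lemma}[Topology]
The surface $M$ is a disk.
\end{lemma}
\begin{proof}
Otherwise there are arcs with endpoints on $\partial M$ which are not homotopic into $\partial M$. Their least length $\ell(t)$ is positive and locally Lipschitz. It is attained by a geodesic $\gamma$ meeting $\partial M$ orthogonally at its two ends. The second variation along the unit normal of $\gamma$ gives $-\int_\gamma K-2\ge0$. At any time of differentiability we therefore have $\ell'=-\int_\gamma K\ge2$. This is impossible for a positive function on $(-\infty,0]$.
\end{proof}

By uniformization we may write $g(t)=e^{2u}|dz|^2$ on $M=\old$. With $r=|z|$ and $\Delta_0$ the Euclidean Laplacian,
\begin{equation}\label{ueq}
u_t=e^{-2u}\Delta_0u=-K\quad\text{in }\old,\qquad \partial_ru=e^u-1\quad\text{on }\partial\bD .
\end{equation}
Differentiating in time gives
\begin{equation}\label{Keq}
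K_t=\Delta K+2K^2,\qquad \partial_\nu K=K,
\end{equation}
where $\Delta$ is the Laplacian of $g(t)$. By Gauss--Bonnet, $A'=2L-4\pi$. Hence
\begin{equation}\label{alpha}
\alpha(t):=A(t)+4\pi t\qquad\text{satisfies}\qquad\alpha'=2L>0 .
\end{equation}

\subsection{Comparison and regularity}
\begin{lemma}[Comparison]\label{comparison}
Let $g_1(t),g_2(t)$ be pointwise conformal Ricci flows on a compact surface, with $g_1\le g_2$ initially. Suppose that on each boundary component either $g_1\le g_2$ at all times or $k_{g_1}\le k_{g_2}$ at all times. Then $g_1\le g_2$ at all later times. The same holds if $g_1$ is a subsolution and $g_2$ is a supersolution.
\end{lemma}
\begin{proof}
Write $g_i=w_i^{-2}g_0$. Then $k_{g_i}=k_{g_0}w_i-\partial_{\nu_0}w_i$ is linear in $w_i$. So $w_1-w_2$ is a supersolution of a linear parabolic equation with linear Dirichlet or Robin conditions, and it stays nonnegative.
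\end{proof}

In flat conformal coordinates, $e^{2u}$ solves a divergence form equation with a conormal boundary condition. The H\"older and Schauder estimates \cite{Lie96} therefore give the following.
\begin{enumerate}
\item[(R)] A bound for $|u|$ on a parabolic cylinder, in the interior or at a boundary of bounded constant geodesic curvature, bounds all derivatives of $u$ on a smaller cylinder.
\end{enumerate}

\subsection{Isoperimetric regions}
For a set $\Omega\subset M$ of finite perimeter, $|\Omega|$ denotes its area. We write $P(\Omega)$ for its full perimeter, including the part on $\partial M$, and $Q(\Omega)$ for its perimeter relative to the interior of $M$. Thus $P(M)=L$ and $Q(M)=0$. We use the following standard facts (see \cite{SZ97} and \cite[Part III]{Mag12} for (I1), and \cite{BR05} for (I2) and (I3)).
\begin{enumerate}
\item[(I1)] A minimizer of $P$ for fixed area is bounded by finitely many disjoint $C^1$ Jordan curves, which are smooth away from $\partial M$.
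\item[(I2)] The relative boundary of a minimizer of $Q$ for fixed area consists of finitely many disjoint smooth curves of constant geodesic curvature. Each is a closed interior curve or an arc meeting $\partial M$ orthogonally at its ends.
\item[(I3)] If $a=\min(|\Omega|,A-|\Omega|)$, then $Q(\Omega)^2\ge(2\pi-o(1))a$ as $a\to0$, locally uniformly in time.
\end{enumerate}
We will consider maxima over $\Omega$ of functionals built from these quantities. Such a maximum is locally Lipschitz in $t$. Where it is differentiable, its derivative is the time derivative of the functional at any fixed maximizer.

\begin{lemma}[Evolution at a maximizer]\label{closedvar}
Let $G(p,t)$ be smooth where it is finite, with $G_p>0$ for $p>0$. Suppose that a set $\Omega$ of positive area maximizes $|\Omega|-G(P(\Omega),t)$ at time $t$. Then $\Omega$ is a finite union of disjoint disks. If moreover $\overline\Omega\cap\partial M=\emptyset$, then with $p=P(\Omega)$,
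\[
\partial_t\big(|\Omega|-G(P(\Omega),t)\big)\le-4\pi+\frac p{G_p}+\frac{p^2G_{pp}}{G_p^2}-G_t .
\]
\end{lemma}
\begin{proof}
Fact (I1) applies. Filling a hole increases area and decreases perimeter, so $\Omega$ consists of $n\ge1$ disks. Suppose they avoid $\partial M$. The first variation shows that $\partial\Omega$ has geodesic curvature $\kappa=1/G_p$. Under outward parallel displacement, the first two derivatives of the area are $p$ and $\kappa p$. Those of the perimeter are $\kappa p$ and $-\int_{\partial\Omega}K$. Maximality gives
\[
G_p\int_{\partial\Omega}K\le-\kappa p+G_{pp}\kappa^2p^2 .
\]
Under the flow, $\partial_tP(\Omega)=-\int_{\partial\Omega}K$ and $\partial_t|\Omega|=-2\int_\Omega K=-4\pi n+2\kappa p$. Combining these three relations proves the inequality.
\end{proof}

\section{A uniform area bound}\label{areasec}
In this section we prove the following estimate.

\begin{proposition}[Area bound]\label{area}
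There are constants $A_0$ and $C_0$ such that, for all $t\le0$ and all $\Omega\subset M$,
\begin{equation}\label{cheeger}
A(t)\le A_0,\qquad |\Omega|\le C_0P(\Omega).
\end{equation}
\end{proposition}

We first show that the boundary length is not integrable in the past.

\begin{lemma}\label{nonintegrable}
We have $\alpha(t)\to-\infty$ as $t\to-\infty$.
\end{lemma}
\begin{proof}
Suppose that $\alpha\ge\alpha_0$, and fix $t_1\le0$ with $\alpha_0-4\pi t_1\ge2$. Given $s\le t_1-1$, choose a conformal metric $\hat g(s)\le g(s)$ of area at least $A(s)-1$ which is a constant multiple of the hemisphere metric near $\partial M$. Its double is a smooth metric on $S^2$. The Ricci flow $\hat g(t)$ of this double is symmetric under reflection, and it exists until its area vanishes \cite{Ham88,Cho91}. On $M$ it has geodesic boundary, and for $s\le t\le t_1$ its area is at least
\[
A(s)-1-4\pi(t-s)\ge\alpha_0-1-4\pi t_1\ge1 .
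\]
By Lemma \ref{comparison}, $\hat g(t)\le g(t)$. The maximum principle on $S^2$ gives $\hat K\ge-\frac1{2(t-s)}$, so $\hat g(t)/(t-s)$ is nonincreasing in $t$.

Write $\hat g(t_1)=e^{2f}g_{S^2}$. With constants independent of $s$, we have
\[
f\le C,\qquad \Delta_{S^2}f=1-\hat Ke^{2f}\le C,\qquad\int_{S^2}e^{2f}\ge2 .
\]
Let $\bar f$ be the mean of $f$. Green's formula and the second inequality give $f\ge\bar f-C$, and hence $\|f-\bar f\|_{L^1}\le C$. By the first and third inequalities, $f\ge-C$ on a set of measure at least $1/C$. So $\bar f\ge-C$, and then $f\ge-C$ everywhere. For $s<t<t_1$ it follows that
\[
g(t)\ge\hat g(t)\ge\frac{t-s}{t_1-s}\,e^{-2C}g_{S^2}.
\]
Letting $s\to-\infty$, we see that $L$ is bounded below by a positive constant on $(-\infty,t_1)$. By \eqref{alpha}, this contradicts $\alpha\ge\alpha_0$.
\end{proof}

\begin{lemma}[Linear isoperimetric inequality]\label{linear}
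For $s<t$ and $\Omega\subset M$, we have at time $t$
\[
|\Omega|\le\big(A(s)-4\pi(t-s)\big)_++\sqrt{4+2(t-s)}\;P(\Omega).
\]
\end{lemma}
\begin{proof}
Let $\lambda(t)=\sqrt{4+2(t-s)}$ and $F(t)=\max_\Omega(|\Omega|-\lambda P(\Omega))\ge0$. Suppose $F(t)>0$, and let $\Omega$ be a maximizer. Since $\Delta d=-1$ on $\partial M$, we have $-\Delta d>1/2\ge1/\lambda$ on a collar $\{d<\epsilon\}$. The divergence theorem gives
\[
P(\Omega)-P(\Omega\cap\{d>\epsilon\})\ge\int_{\Omega\cap\{d<\epsilon\}}(-\Delta d).
\]
So $\Omega$ avoids this collar, since otherwise cutting the collar off would increase the functional. Apply Lemma \ref{closedvar} with $G=\lambda p$. As $\lambda'=1/\lambda$, we get $F'\le-4\pi$ almost everywhere on $\{F>0\}$. Since $F(s)\le A(s)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{area}]
For $s\le t$ put
\[
D(s,t):=\alpha(t)-\max\{\alpha(s),4\pi t\}=\min\{\alpha(t)-\alpha(s),A(t)\}.
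\]
Lemma \ref{linear} with $\Omega=M$ says that $D(s,t)\le\sqrt{4+2(t-s)}\,L(t)$. We average this over $s$. Let $d\omega_t(s)=\frac1{16}e^{-(t-s)/16}ds$, a probability measure on $(-\infty,t]$, and set
\[
m(t)=\int D(s,t)\,d\omega_t(s),\qquad\theta(t)=\omega_t\{s:\alpha(s)<4\pi t\}.
\]
Jensen's inequality gives $m\le6L=3\alpha'$. Also $\theta\le1$, and $\theta A\le m$ because $D=A$ where $\alpha(s)<4\pi t$. Since $D(t,t)=0$, differentiation yields
\begin{equation}\label{meq}
m'=\alpha'-\frac m{16}-4\pi\theta\ge\frac m4-4\pi\theta .
\end{equation}
In particular $(m-16\pi)'\ge\frac14(m-16\pi)$. Hence $m\le m_0:=\max\{16\pi,m(0)\}$ on $(-\infty,0]$.

At times when $A\ge32\pi$ we have $4\pi\theta\le m/8$. Then \eqref{meq} gives $m'\ge m/8$, and therefore
\[
\alpha'\le m'+\tfrac3{16}m\le\tfrac52m'.
\]
So if $A\ge32\pi$ on an interval $[s,t]\subset(-\infty,0]$, then $\alpha(t)-\alpha(s)\le\frac52m_0$.

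Now let $t\le0$ and $A(t)>32\pi$. By Lemma \ref{nonintegrable}, such an interval $[s,t]$ cannot be arbitrarily long. Thus there is a last time $s<t$ with $A(s)=32\pi$, and
\[
A(t)\le A(s)+\alpha(t)-\alpha(s)\le32\pi+\tfrac52m_0=:A_0 .
\]
The second inequality in \eqref{cheeger} is Lemma \ref{linear} with $s=t-A_0/(4\pi)$.
\end{proof}

\section{A uniform curvature estimate}\label{curvsec}
In this section we show that the geometry does not degenerate as $t\to-\infty$. Define the \emph{regularity scale} $\rho(t)$ to be the largest $\rho\le1/10$ such that, at time $t$, we have $|K|\le\rho^{-2}$ and the inward normal exponential map embeds $\partial M\times[0,\rho)$. On compact time intervals $\rho(t)$ has a positive lower bound.

\begin{proposition}[Curvature estimate]\label{scale}
We have $\inf_{t\le0}\rho(t)>0$.
\end{proposition}

\subsection{Estimates at the regularity scale}
\begin{lemma}\label{local}
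Suppose that $\rho(t)\ge\rho$ on $[t_0,t_1]$. There are absolute constants $c,C,C_n>0$ such that the following hold on this interval.
\begin{enumerate}
\item[(a)] The collar $\{d\le\rho/4\}$ has area at least $c\rho L$. If $\Omega$ has piecewise smooth boundary and contains length $L_\Omega$ of $\partial M$, then $L_\Omega\le Q(\Omega)+C|\Omega|/\rho$.
\item[(b)] At each time, a neighborhood of $\partial M$ has coordinates $(x,y)\in[0,c\rho]\times\bR/\ell\mathbb Z$ in which $\partial M=\{x=0\}$ and $g=e^{2\phi}(dx^2+dy^2)$, with $|\phi|\le C$.
\item[(c)] For $t\ge t_0+\rho^2$ we have $|\nabla^nK|\le C_n\rho^{-2-n}$.
\item[(d)] For $t\ge t_0+\rho$ we have $K\ge-C/\rho$.
\item[(e)] A simple geodesic loop in the interior bounds a disk of area at least $\pi\rho^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Fermi coordinates the length element $J$ of the level sets of $d$ satisfies $J(0)=1$, $J'(0)=-1$ and $|J''|\le\rho^{-2}J$. So on $\{d\le\rho/4\}$ we have $\frac12\le J\le2$ and $|\Delta d|\le C/\rho$. Integrating $K$ along normal geodesics also gives $|\partial_td|\le C/\rho$ there. Part (a) follows, using the divergence theorem for the vector field $-(1-4d/\rho)_+\nabla d$.

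For (b), solve $\Delta\phi=-K$ on $\{d\le\rho/4\}$, with $\partial_\nu\phi=1$ on $\partial M$ and $\phi=0$ on the inner circle. For a large absolute constant $B$, the functions $\pm(e^{B/4}-e^{Bd/\rho})$ are barriers, so $|\phi|\le C$. The metric $e^{-2\phi}g$ is flat on this annulus, and $\partial M$ is a geodesic for it. By Gauss--Bonnet, no simple geodesic arc of this metric meets $\partial M$ orthogonally at both ends. Hence $\partial M$ has a product collar of width $c\rho$.

For (c), take the chart (b) at time $t$. Since $|\partial_t\phi|\le\rho^{-2}$, the conformal factor stays bounded on $[t-\rho^2,t]$. Now apply (R) near the boundary and Shi's local estimates elsewhere.

For (d), fix a smooth function $\chi:[0,\infty)\to[0,1]$ which is constant on $[\frac14,\infty)$ and has $\chi'(0)=2$. Put $\beta=\rho\chi(d/\rho)$ and $Z=-Ke^\beta$. By \eqref{Keq}, $\partial_\nu Z=-Z$, so a positive spatial maximum of $Z$ is interior. At such a point,
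\[
Z_t\le(\beta_t-\Delta\beta+|\nabla\beta|^2)Z-2e^{-\beta}Z^2\le\frac C\rho Z-Z^2 .
\]
Thus $Z\le C/\rho+1/(t-t_0)$.

Finally, the disk in (e) has $\int K\ge\pi$ by Gauss--Bonnet.
\end{proof}

\begin{remark}[Compactness]\label{compactness}\upshape
Suppose in addition that $L$ and the lengths of simple geodesic loops are at least a fixed multiple of $\rho$. Klingenberg's lemma then bounds the injectivity radius from below away from the boundary, while (b) and (R) give uniformly controlled charts along it. Together with (c), this is what the proof of Hamilton's compactness theorem requires. So sequences of such flows, rescaled by $\rho^{-2}$, have smooth pointed subsequential limits (see also \cite{CM19,Gia16}).
\end{remark}

\subsection{Choice of scale}
For the rest of this section, suppose that Proposition \ref{scale} fails. Start from a time $\tau$ at which $\rho(\tau)$ is small. If some $t\in[\tau-\sqrt{\rho(\tau)},\tau]$ has $\rho(t)<\rho(\tau)/2$, replace $\tau$ by $t$ and repeat. The steps have summable lengths, so the process terminates. We obtain times $t_j\to-\infty$ such that $\rho_j:=\rho(t_j)\to0$ and
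\[
\rho(t)\ge\rho_j/2\qquad\text{on }[t_j-\sqrt{\rho_j},t_j].
\]
By Lemma \ref{local}(d),
\begin{equation}\label{Klower}
K\ge-C/\rho_j\qquad\text{on }J_j:=[t_j-\tfrac12\sqrt{\rho_j},t_j].
\end{equation}
Note that $J_j$ is much longer than $\rho_j$, which is in turn much longer than the parabolic time scale $\rho_j^2$.

\begin{lemma}[The boundary is long]\label{long}
We have $\inf_{J_j}L/\rho_j\to\infty$. Consequently $\inf_{J_j}A/\rho_j^2\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $L(s_j)\le C_1\rho_j$ along a subsequence, with $s_j\in J_j$. Take the chart of Lemma \ref{local}(b) at time $s_j$. Its width $\varrho$ is a fixed multiple of $\rho_j$, and its period satisfies $\ell\le CC_1\rho_j$. On $\{0\le x<\varrho\}$ consider
\[
g_H=\Big(\frac{3\pi}{4\varrho}\Big)^2\frac{dx^2+dy^2}{\cos^2\big(\frac{3\pi x}{4\varrho}-\frac\pi4\big)} .
\]
This metric has curvature $-1$ and blows up at $x=\varrho$. The circle $\{x=0\}$ has geodesic curvature $1/\sqrt2$.

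Let $\eta(t)=B\rho_j^2+2(t-s_j)$, where the absolute constant $B$ is chosen so that $\eta(s_j)g_H\ge g(s_j)$. Then $\eta(t)g_H$ is a Ricci flow, and its boundary curvature is at least $1$ while $\eta\le\frac12$. By Lemma \ref{comparison}, applied on slightly shorter cylinders, $g(t)\le\eta(t)g_H$ at these times. In particular $L(t)\le CC_1\sqrt{\eta(t)}$.

So there is $\tau>0$, independent of $j$, such that $L\le\pi$ and $A'\le-2\pi$ on $[s_j,s_j+\tau]$ for large $j$. But $A(s_j)\le C_0L(s_j)\to0$ by \eqref{cheeger}. The area would then become negative, which is absurd. The last assertion follows from Lemma \ref{local}(a).
\end{proof}

\subsection{Isoperimetric comparison with the cigar}
Fix $\delta=10^{-3}$ and define
\[
G(p,W)=-\frac{W^2}\delta\log\Big(1-\frac{p^2}{W^2}\Big)\qquad(0\le p<W),
\]
with $G=+\infty$ for $p\ge W$. If $\delta$ were $4\pi$, this would be the area of the cap of perimeter $p$ in a cigar of circumference $W$. The function $G$ is decreasing in $W$. It is strictly convex in $p$ with $G(0,W)=0$, hence strictly superadditive in $p$. Direct computation gives
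\begin{equation}\label{Gfacts}
G\ge\frac{p^2}\delta,\qquad\frac p{G_p}+\frac{p^2G_{pp}}{G_p^2}=\delta,\qquad-G_W\le G_p,\qquad G_p=\frac{2p}\delta e^{\delta G/W^2}.
\end{equation}

\begin{lemma}[Closed curves]\label{closed}
Fix $\Lambda\ge1$. For large $j$ and $t\in[t_j-\frac14\sqrt{\rho_j},t_j]$, every $\Omega\subset M$ satisfies $|\Omega|\le G(P(\Omega),\Lambda\rho_j)$.
\end{lemma}
\begin{proof}
Put $W=\Lambda\rho_j$ and $F(t)=\max_\Omega\big(|\Omega|-G(P(\Omega),W)\big)$ for $t\in J_j$. By \eqref{cheeger}, $0\le F\le C_0W$. We claim that, when $F>0$, a maximizer $\Omega$ does not touch $\partial M$. Given this, Lemma \ref{closedvar} and \eqref{Gfacts} give $F'\le-4\pi+\delta$ almost everywhere on $\{F>0\}$. So $F$ vanishes after time $C_0W$, which is less than $\frac14\sqrt{\rho_j}$ for large $j$.

To prove the claim, let $U$ be one of the open disks forming $\Omega$, with perimeter $p<W$. Removing $U$ does not increase the functional, so
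\[
|U|\ge G(P(\Omega),W)-G(P(\Omega)-p,W)\ge G(p,W)\ge1000p^2 .
\]
Suppose that $x\in\partial U\cap\partial M$. Then $\partial U\subset\overline B(x,p/2)$.

The boundary of $M$ is convex, and $W^2/\rho_j\to0$. So \eqref{Klower} and volume comparison give $|B(x,s)|\le4s^2$ for $s\le11W$. This has two consequences. First, $U\not\subset B(x,10p)$, so $U$ contains a point $y$ at distance $10p$ from $x$. Second, $\partial M\not\subset B(x,10W)$. Indeed, otherwise $B(x,11W)$ would contain a collar of area at least $c\rho_jL$, contrary to Lemma \ref{long}. So $\partial M$ contains a point $z$ at distance $10p$ from $x$, and $z\notin\overline U$.

The double of $M$ is an Alexandrov space of curvature at least $-C/\rho_j$, by the gluing theorem \cite{Pet97}. Let $y'$ and $U'$ be the mirror images of $y$ and $U$. A path between any two of the points $y,y',z$ meets $\partial U\cup\partial U'\subset\overline B(x,p/2)$. Their mutual distances are therefore at least $19p$, while each is at distance $10p$ from $x$. Since $p^2/\rho_j\to0$, all three comparison angles at $x$ exceed $2\pi/3$ for large $j$. In an Alexandrov space their sum is at most $2\pi$. This contradiction proves the claim.
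\end{proof}

Next we allow curves which end on the boundary. For $\Omega\subset M$ write
\[
a=|\Omega|,\qquad b=A-a,\qquad h=h(\Omega)=\frac{ab}{a+b}.
\]

\begin{lemma}[Relative isoperimetric inequality]\label{relative}
Fix $\Lambda\ge1$. For large $j$ and $t\in[t_j-\rho_j,t_j]$, every $\Omega\subset M$ satisfies $h(\Omega)\le G(Q(\Omega),\Lambda\rho_j)$.
\end{lemma}
\begin{proof}
Fix $t_*\in[t_j-\rho_j,t_j]$ and put $t_0=t_*-\Lambda\rho_j$. For $t\in(t_0,t_*]$ let
\[
W=t-t_0,\qquad\mathcal R(t)=\sup_{0<|\Omega|<A}\frac{h(\Omega)}{G(Q(\Omega),W)} .
\]
We must show that $\mathcal R(t_*)\le1$. By (I3) and \eqref{Gfacts}, the quotient is less than $\frac12$ if $\min(a,b)$ is sufficiently small, depending on $j$. When $W$ is small, $Q(\Omega)<W$ forces $\min(a,b)$ to be small. Hence $\mathcal R<1$ near $t_0$, the supremum is attained whenever $\mathcal R>1$, and $\max(\mathcal R,1)$ is locally Lipschitz. It suffices to show that $\mathcal R'<0$ at every time of differentiability with $1<\mathcal R<2$. Fix such a time and a maximizer $\Omega$.

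\emph{Step 1: the relative boundary of $\Omega$ is a single arc.} By (I2) it consists of disjoint curves $\gamma_1,\dots,\gamma_n$, each of which bounds a region $\Omega_i$. Two points separated by $\Omega$ are separated by some $\gamma_i$. Integrating over pairs of points gives $h(\Omega)\le\sum h(\Omega_i)$. Since $G$ is strictly superadditive, maximality forces $n=1$.

Let $\gamma$ be this curve and $q<W$ its length. If $\gamma$ were closed, it would bound a disk $U$ in the interior. Lemma \ref{closed} would then give $h\le|U|\le G(q,\Lambda\rho_j)\le G(q,W)$, contrary to $\mathcal R>1$. So $\gamma$ is an arc.

\emph{Step 2: variation formulas.} Freeze the value of $\mathcal R$ and put $\tilde G=\mathcal RG$. This is the function $G$ with $\delta$ replaced by $\tilde\delta=\delta/\mathcal R\in(\delta/2,\delta)$, so it satisfies \eqref{Gfacts} with $\tilde\delta$. The set $\Omega$ maximizes $h-\tilde G(Q,W)$, with value zero. Moreover $\mathcal R'$ has the sign of $\partial_t(h-\tilde G)$, computed with $\Omega$ fixed.

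The partial derivatives $h_a=b^2/A^2$ and $h_b=a^2/A^2$ satisfy
\[
h_a+h_b\ge\tfrac12,\qquad0\le h_a,h_b\le1,\qquad ah_a+bh_b=h .
\]
As a function of $a$ with $A$ fixed, $h$ has derivatives $h'=h_a-h_b\in[-1,1]$ and $h''=-2/A$. The first variation shows that $\gamma$ has curvature $\kappa=h'/\tilde G_p$.

Vary $\gamma$ with unit normal speed, keeping its ends on $\partial M$. The first derivatives of $a$ and $Q$ are $q$ and $\kappa q$. The second derivative of $Q-\kappa a$ is $-\int_\gamma(K+\kappa^2)-2$, where the last term comes from the curvature of $\partial M$ at the two ends. Maximality therefore gives
\begin{equation}\label{secondvar}
\tilde G_p\int_\gamma K\le\frac{2q^2}A-\tilde G_p\kappa^2q-2\tilde G_p+\tilde G_{pp}\kappa^2q^2 .
\end{equation}
Let $L_a$ and $L_b$ be the lengths of $\partial M$ on the two sides of $\gamma$. Under the flow $\partial_tq=-\int_\gamma K$, and by Gauss--Bonnet,
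\[
\partial_ta=-2\pi+2\kappa q+2L_a,\qquad\partial_tb=-2\pi-2\kappa q+2L_b .
\]
Combining these with \eqref{secondvar} and $W'=1$, we obtain
\begin{align*}
\partial_t(h-\tilde G)\le{}&-2\pi(h_a+h_b)+2(h_aL_a+h_bL_b)+\frac{2q^2}A\\
&+(h')^2\Big(\frac q{\tilde G_p}+\frac{q^2\tilde G_{pp}}{\tilde G_p^2}\Big)-2\tilde G_p-\tilde G_W .
\end{align*}
By Lemma \ref{local}(a), $2(h_aL_a+h_bL_b)\le4q+C_1h/\rho_j$ with an absolute constant $C_1$. Since $q\le\Lambda\rho_j$, Lemma \ref{long} gives $4q+2q^2/A\le1$ for large $j$. Using \eqref{Gfacts}, we conclude that
\begin{equation}\label{final}
\partial_t(h-\tilde G)\le-\pi+\delta+1+\frac{C_1h}{\rho_j}-\tilde G_p .
\end{equation}

\emph{Step 3: the sign of \eqref{final}.} If $C_1h\le\rho_j$, the right side is negative. Otherwise $h/W^2\ge1/(C_1\Lambda^2\rho_j)$, which is large. As $h=\tilde G$, this forces $q\ge W/2$. The last identity in \eqref{Gfacts} then gives
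\[
\tilde G_p\ge\frac W{\tilde\delta}\cdot\frac12\Big(\frac{\tilde\delta h}{W^2}\Big)^2\ge\frac{\delta\,h}{4C_1\Lambda^3\rho_j^2}\ge\frac{C_1h}{\rho_j}
\]
for large $j$. So the right side of \eqref{final} is negative in this case as well.
\end{proof}

\subsection{The blow-up argument}
\begin{proof}[Proof of Proposition \ref{scale}]
We first show that
\begin{equation}\label{flatten}
\rho_j^2\max_M|K(\cdot,t_j)|\to0 .
\end{equation}
Consider the flows $\rho_j^{-2}g(t_j+\rho_j^2t)$, based at points where $|K(\cdot,t_j)|$ is maximal. They have $|K|\le4$ on time intervals which exhaust $(-\infty,0]$. By Lemmas \ref{local}(e) and \ref{closed}, the lengths of their simple geodesic loops are bounded below. By Lemma \ref{long}, their boundary lengths and areas tend to infinity.

Remark \ref{compactness} now shows that any subsequence has a further subsequence converging smoothly to a complete, noncompact, orientable ancient flow with $|K|\le4$. The boundary of the limit is geodesic or empty, and $K\ge0$ by \eqref{Klower}. Passing to the limit in Lemma \ref{relative} and then letting $\Lambda\to\infty$, we get $|\Omega|\le Q(\Omega)^2/\delta$ for all bounded sets at all times. Hence every ball of radius $s$ has area at least $\delta s^2/4$.

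If the limit has a boundary, we double it. The double is smooth, by reflection in the charts of Lemma \ref{local}(b). We thus have a complete noncompact oriented ancient flow with bounded nonnegative curvature which is noncollapsed at all scales. By Perelman \cite[Corollary 11.3]{Per02} (see also \cite{KL08}), the only nonflat complete oriented two-dimensional ancient flow with bounded nonnegative curvature which is noncollapsed at all scales is the round sphere. So the limit is flat, and \eqref{flatten} follows.

For large $j$, therefore, $\rho_j$ is the injectivity radius of the normal exponential map of $\partial M$ at time $t_j$. There are no focal points within this distance, since $|K|\le\rho_j^{-2}$ and $\rho_j\le1/10$. Hence there is a simple geodesic arc of length $2\rho_j$ meeting $\partial M$ orthogonally at both ends. Let $\Omega$ be either side of this arc. By Gauss--Bonnet, \eqref{flatten} and Lemma \ref{local}(a),
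\[
\pi=\int_\Omega K+L_\Omega\le o(\rho_j^{-2})|\Omega|+2\rho_j+C|\Omega|/\rho_j .
\]
So both sides have area much larger than $\rho_j^2$, and $h(\Omega)/\rho_j^2\to\infty$. But Lemma \ref{relative} with $\Lambda=3$ gives $h(\Omega)\le G(2\rho_j,3\rho_j)=G(2,3)\rho_j^2$. This contradiction proves the proposition.
\end{proof}

\section{The flat disk backward limit}\label{limitsec}
In this section we identify the backward limit in a fixed gauge.

\begin{proposition}[Backward limit]\label{backward}
After a time-independent M\"obius transformation of $\old$, there are $\beta,C>0$ such that $|u|\le Ce^{\beta t}$ for $t\le0$.
\end{proposition}
\begin{proof}
\emph{Step 1: compactness.} By Proposition \ref{scale}, Lemma \ref{local} applies on $(-\infty,0]$ with a fixed $\rho>0$. By \eqref{cheeger} and Lemma \ref{local}(e), simple geodesic loops have length at least $\pi\rho^2/C_0$. Gauss--Bonnet and \eqref{cheeger} also give
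\[
2\pi\le\rho^{-2}A+L\le(1+C_0\rho^{-2})L .
\]
So Remark \ref{compactness} applies. Since $A\le A_0$, the diameter is bounded too. Hence the family $\{g(t)\}_{t\le0}$ is smoothly precompact modulo diffeomorphisms.

For each $t$ choose a M\"obius transformation $\varphi_t$ of $\old$ such that $\tilde u=u\circ\varphi_t+\log|\varphi_t'|$ is \emph{balanced}, meaning that
\[
\int_{\partial\bD}ze^{\tilde u}\,d\theta=0 .
\]
This is the usual center of mass normalization \cite{OPS88}. Uniformizing maps depend continuously on the metric in the smooth topology. Moreover, the balancing transformations of a precompact family of conformal factors stay in a compact set, since otherwise the boundary measure would concentrate at a point. So $\{\tilde u(t)\}_{t\le0}$ is precompact in $C^\infty(\old)$.

\emph{Step 2: convergence modulo M\"obius transformations.} The Liouville energy
\[
E(u)=\frac12\int_\bD|\nabla u|^2\,dx+\int_{\partial\bD}(u-e^u)\,d\theta
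\]
is invariant under M\"obius transformations \cite{OPS88}. So $E(t):=E(u(t))=E(\tilde u(t))$ is bounded for $t\le0$. By \eqref{ueq}, $E'=-\int_MK^2\,dA$.

The functions $|\nabla K|$ and $|K_t|$ are bounded, and small balls of radius $s$ have area at least $cs^2$. Integrating $K^2$ over a small space-time neighborhood of a maximum point of $|K|$ gives
\begin{equation}\label{supK}
\max_M|K(\cdot,t)|^5\le C\int_{t-1}^t\!\int_MK^2\,dA\,dt=C\big(E(t-1)-E(t)\big).
\end{equation}
Thus $K\to0$ uniformly as $t\to-\infty$.

A flat metric on the disk with boundary curvature $1$ is isometric to the unit disk, as one sees from its developing map. Its conformal factor is therefore $\log|\varphi'|$ for some M\"obius transformation $\varphi$, and this is balanced only if it vanishes. Hence $\tilde u(t)\to0$ smoothly, and $E(t)\to E(0\text{-function})=-2\pi$, as $t\to-\infty$.

\emph{Step 3: the rate.} The kernel of the elliptic problem $(\Delta_0,\partial_r-1)$ is spanned by the two coordinate functions. Consequently
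\[
\|\tilde u\|_{H^2}\le C\Big(\|\Delta_0\tilde u\|_{L^2}+\|\partial_r\tilde u-\tilde u\|_{H^{1/2}(\partial\bD)}+\Big|\int_{\partial\bD}z\tilde u\,d\theta\Big|\Big).
\]
By the boundary condition and the balancing condition, the last two terms are at most
\[
C\|e^{\tilde u}-1-\tilde u\|_{H^1}\le C\|\tilde u\|_{L^\infty}\|\tilde u\|_{H^1}.
\]
They can be absorbed for $t\ll0$. So $y(t):=-2\pi-E(t)\ge0$ satisfies
\[
y\le C\|\tilde u\|_{H^1}^2\le C\int_MK^2\,dA=Cy' .
\]
It follows that $y$ decays exponentially as $t\to-\infty$, and by \eqref{supK} so does $\max|K|$.

Since $u_t=-K$, the function $u$ itself converges uniformly, at an exponential rate, to a limit $u_{-\infty}$. By (R) the convergence is smooth. So $u_{-\infty}$ defines a flat metric with boundary curvature $1$, and one M\"obius transformation makes it zero.
\end{proof}

\section{The solutions emanating from the flat disk}\label{uniqsec}
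In this section we classify the solutions which satisfy the conclusion of Proposition \ref{backward}. As in \cite{BCD26}, we use the function $v=e^{-u}-1$, for which the boundary condition is linear:
\begin{equation}\label{veq}
\begin{cases}
v_t=(1+v)^2\Delta_0v-(1+v)|\nabla v|^2=:\Delta_0v+\mathcal N(v)&\text{in }\old,\\
\partial_rv=v&\text{on }\partial\bD .
\end{cases}
\end{equation}
Here $\mathcal N$ is at least quadratic, and $K=v_t/(1+v)$. The problem $\Delta_0f=\mu f$, $\partial_rf=f$ has exactly one positive eigenvalue. It is $\mu_0$, it is simple, and its eigenfunction is $f_0>0$ (cf.\ \cite[Lemma 2.1]{BL25}). Indeed, the mode $I_n(\sqrt\mu\,r)e^{in\theta}$ requires $xI_n'(x)=I_n(x)$ at $x=\sqrt\mu$, and $xI_n'/I_n$ increases from $n$ to $\infty$.

\subsection{Existence and uniqueness}
\begin{proposition}[Existence and uniqueness]\label{unstable}
For every $\sigma\in\bR$ there is exactly one maximal ancient solution $v_\sigma$ of \eqref{veq} such that
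\begin{equation}\label{asymptotics}
v_\sigma=\sigma e^{\mu_0t}f_0+O(e^{2\mu_0t})\qquad\text{as }t\to-\infty .
\end{equation}
The expansion holds in every $C^n(\old)$. Every ancient solution with $|v|=O(e^{\beta t})$ for some $\beta>0$ is a restriction of some $v_\sigma$.
\end{proposition}
\begin{proof}
\emph{Asymptotics.} Let $|v|=O(e^{\beta t})$. By (R), all derivatives of $v$ are bounded for $t\ll0$. Regarding \eqref{veq} as a linear equation for $v$, we get
\[
\|v(t)\|_{C^n}\le C_n\sup_{[t-1,t]}\|v\|_{L^2}.
\]
So $\|v\|_{L^2}=O(e^{\beta t})$ implies that $\mathcal N(v)=O(e^{2\beta t})$ in every $C^n$.

Decompose $v=\xi(t)f_0+v^\perp$ orthogonally in $L^2(\bD)$. The remaining eigenvalues are nonpositive, so
\[
\frac d{dt}\|v^\perp\|_{L^2}\le Ce^{2\beta t},\qquad \xi'=\mu_0\xi+O(e^{2\beta t}).
\]
Hence $\|v^\perp\|_{L^2}=O(e^{2\beta t})$. If $2\beta<\mu_0$, integrating backward from a fixed time gives $\xi=O(e^{2\beta t})$. If $2\beta>\mu_0$, we get $\xi=\sigma e^{\mu_0t}+O(e^{2\beta t})$ for some $\sigma$. The case $2\beta=\mu_0$ is avoided by decreasing $\beta$ slightly.

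After finitely many iterations we may take $\beta=\mu_0$, and one more iteration gives \eqref{asymptotics} in $L^2$. The remainder solves the Robin heat equation with source $\mathcal N(v)$. So \eqref{asymptotics} holds in every $C^n$.

\emph{Uniqueness.} Let $\zeta=e^{3\mu_0t/2}f_0$. It satisfies $\zeta_t-\Delta_0\zeta=\frac12\mu_0\zeta$ and $\partial_r\zeta=\zeta$. The difference $w$ of two solutions with the same $\sigma$ solves a linear Robin problem whose coefficients converge to those of the heat equation as $t\to-\infty$. So $\zeta$ is a supersolution of this problem on some interval $(-\infty,t_0]$. Since $w=o(\zeta)$ as $t\to-\infty$, the maximum principle gives $|w|\le\epsilon\zeta$ on $(-\infty,t_0]$ for every $\epsilon>0$. Thus $w=0$ for $t\le t_0$, and then at all times by Lemma \ref{comparison}.

\emph{Existence.} The functions $v^\pm=\sigma e^{\mu_0t}f_0\pm\zeta$ satisfy the boundary condition, and $\mathcal N(v^\pm)=O(e^{2\mu_0t})=o(\zeta)$. So, for some $t_0$, they are a supersolution and a subsolution of \eqref{veq} on $(-\infty,t_0]$, with $|v^\pm|\le\frac12$. For $s<t_0$ solve \eqref{veq} with initial value $\sigma e^{\mu_0s}f_0$ at time $s$. By Lemma \ref{comparison} and (R), the solution exists up to time $t_0$ and stays between $v^-$ and $v^+$. Letting $s\to-\infty$ and using (R) again, we obtain an ancient solution between $v^-$ and $v^+$. By the first part of the proof it satisfies \eqref{asymptotics}.
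\end{proof}

By uniqueness, $v_0\equiv0$, each $v_\sigma$ is rotationally symmetric, and
\[
v_\sigma(\cdot,t+\tau)=v_{\sigma e^{\mu_0\tau}}(\cdot,t).
\]
Up to time translation we may therefore take $\sigma\in\{-1,0,1\}$. Define $g_\pm=(1+v_{\pm1})^{-2}|dz|^2$.

\subsection{Forward behavior}
\begin{proposition}\label{forward}
The solution $g_+$ has $K>0$ and forms a half-spherical singularity in finite time. The solution $g_-$ has $K<0$ and exists for all $t\in\bR$, and its area and boundary length tend to infinity as $t\to+\infty$.
\end{proposition}
\begin{proof}
By \eqref{veq} and \eqref{asymptotics}, $K=\pm\mu_0e^{\mu_0t}f_0+O(e^{2\mu_0t})$. So $K$ has the stated sign for $t\ll0$, and \eqref{Keq} preserves this sign.

For $g_+$ we apply \cite[Theorem 1.1]{CM19}. A solution with $K>0$ and constant $k\ge0$ becomes singular in finite time, and after normalization of the area it subconverges smoothly to a round hemisphere.

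For $g_-$, the function $u$ is increasing in time, positive, radial and subharmonic. Thus
\begin{equation}\label{ubound}
0<u\le\log\frac L{2\pi},\qquad-1<v<0 .
\end{equation}
By \eqref{ueq}, $u$ solves the heat equation along the flow. Hence $|\nabla u|_g^2=(\partial_rv)^2$ satisfies
\[
(\partial_t-\Delta)|\nabla u|_g^2=-2|\nabla^2u|_g^2\le0 .
\]
This quantity tends to zero as $t\to-\infty$, and it equals $v^2<1$ on the boundary. Therefore $|\partial_rv|\le1$ everywhere, and $1+v\le2\pi/L+1-r$. It follows that
\[
A\ge\pi\int_{1/2}^1\frac{dr}{(2\pi/L+1-r)^2}\ge\frac L2-2\pi,\qquad\text{so}\qquad A'=2L-4\pi\le4A+4\pi .
\]
Thus $A$ and $L$ are bounded on bounded time intervals, and so is $u$ by \eqref{ubound}. By (R), the solution exists for all time.

Finally, $L$ is increasing and greater than $2\pi$, so $A\to\infty$. Since $A\le L^2/(4\pi)$ by \eqref{ubound}, also $L\to\infty$.
\end{proof}

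\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{backward} and \ref{unstable}, after a diffeomorphism and a time translation every solution of \eqref{RF} with $k=1$ is a restriction of the flat disk, of $g_+$, or of $g_-$. By Proposition \ref{forward}, these three solutions have the stated properties and are distinguished by the sign of their curvature. The case of general $k>0$ follows by scaling.
\end{proof}

\end{document}
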